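\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\pfa}{p_{\rm fa}}
\newcommand{\pthr}{p_{\rm thr}}
\newcommand{\tobs}{t_{\rm obs}}
\newcommand{\On}{\Omega_{\rm noise}}
\newcommand{\Od}{\Omega_{\rm disc}}
\newcommand{\Oe}{\Omega_{\rm excl}}
\newcommand{\Oref}{\Omega_{\rm ref}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact and shape-independent sensitivity curves for
gravitational waves from cosmological phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Peak-integrated sensitivity curves (PISCs) indicate whether the gravitational-wave (GW) signal from a strong first-order phase transition is observable, provided that its spectral shape is known, the noise is known, and the signal is weak in every frequency bin.
In this paper, we construct sensitivity curves that require none of these assumptions.
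We consider an arbitrary experiment with Gaussian data, whose noise covariance is only known to lie between two bounds, and prove that the smallest achievable probability of missing a signal is a log-concave function of $\ln\Omega(f)$.
We then show that, for every family of spectra that is convex in a log--log plot, a single test performs at least as well on the whole family as the optimal test performs on its hardest member.
This statement is exact for any observing time, signal strength, and false-alarm probability.
We apply it to the spectra of bounded slope and curvature, which include the standard templates for bubble collisions, sound waves, and turbulence as well as all their sums.
The result is a shape-independent PISC, a \textit{discovery curve}, and an \textit{exclusion curve}, each of which is optimal.
As an example, we derive closed-form bounds for LISA.
For known instrumental noise and in the weak-signal limit, any sum of the standard templates is detectable, without knowledge of its shape, once it reaches $1.37\,\rho_{\rm thr}\,\On(f)/\sqrt{\tobs f}$ at a frequency $f$ away from the band edges.}

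\maketitle


\section{Introduction}


A strong first-order phase transition (SFOPT) in the early Universe leaves behind a stochastic background of gravitational waves (GWs), whose detection would give access to physics beyond the Standard Model~\cite{Caprini:2015zlo,Caprini:2024}.
Since many models predict such a background, one needs a simple and reliable way of deciding which of them a given experiment can test.
Alanne, Hugle, Platscher, and Schmitz introduced \textit{peak-integrated sensitivity curves} (PISCs) for this purpose~\cite{Alanne:2019,Schmitz:2020syl}.
They fix the spectral shape of each GW source and perform the frequency integral in the signal-to-noise ratio (SNR) in advance.
A spectrum is then represented by one point in each of six planes of peak frequencies and peak amplitudes, and its SNR follows from the distances between these points and six curves or bands.


This construction rests on three assumptions, all of which have since received attention.
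The first is that the spectral shape is known.
The templates have in fact changed, and those for sound waves and turbulence now contain two model-dependent break frequencies~\cite{Caprini:2024}.
Envelopes of broken power laws and of log-normal spectra have been proposed~\cite{Chowdhury:2022,Marriott:2024}, in analogy to the power-law-integrated sensitivity curve~\cite{Thrane:2013oya,Belgacem:2025}, but they credit each spectrum with the SNR of its own matched filter.
The second assumption is that the noise is known, which has been relaxed in Bayesian studies~\cite{Pozzoli:2024,Karnesis:2026}.
The third is that the signal is weak in every frequency bin.
Schmitz and Romano recently extended the SNR of the \textit{Laser Interferometer Space Antenna} (LISA) to signals of arbitrary strength~\cite{Schmitz:2026}.
An SNR alone, however, does not determine the probability of detection if the test statistic is non-Gaussian, as it is for pulsar timing arrays~\cite{Hazboun:2023,vanHaasteren:2025}.
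This raises the question of how large a signal must be in order to be detected, with prescribed error probabilities, by an observer who knows neither its shape nor the precise noise.


In this paper, we answer this question exactly for every experiment with Gaussian data.
The key fact is that the undetectable spectra form a convex set in the variables of the usual log--log plot.
We derive it from the Gaussian B-theorem of convex geometry~\cite{CFM:2004}.
The same argument leads to our main result, Eq.~\eqref{eq:minimax}: within any family of spectra that is convex in these variables, ignorance of the true spectrum does not increase the worst-case probability of missing it.
The results of this type that we are aware of for stochastic Gaussian signals either concern error exponents at infinite observing time~\cite{Zhang:2010,Burnashev:2021} or special sets of diagonal covariance matrices~\cite{Burnashev:2018}.


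We will apply this result to one large family, which contains all templates of Refs.~\cite{Alanne:2019,Caprini:2024} and all their sums.
This yields three curves.
The first is a PISC that is valid for the entire family.
The second is a discovery curve: all spectra that reach it at a given frequency are detected by one and the same test.
The third is an exclusion curve, below which no test can detect a spectrum that is concave in the log--log plot.
Our analysis is entirely analytical.


We proceed in the following order.
Sec.~\ref{sec:setup} replaces the SNR threshold by error probabilities, and Sec.~\ref{sec:convex} establishes the general convexity results.
In Sec.~\ref{sec:class}, we will define the family of SFOPT spectra, before constructing the new curves and evaluating them for LISA in Sec.~\ref{sec:results}.
We compare our findings with earlier work in Sec.~\ref{sec:comparison} and conclude in Sec.~\ref{sec:conclusions}.
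Appendix~\ref{app:minimax} completes the discussion of our main result, and Appendix~\ref{app:lisa} collects the estimates of the LISA noise.


\section{Sensitivity curves from error probabilities}
\label{sec:setup}


The PISCs of Ref.~\cite{Alanne:2019} are based on the weak-signal SNR of a spectrum $\Omega(f)$,
\begin{equation}
\label{eq:snr}
\rho^2 = n_{\rm det}\,\tobs \int_{f_{\rm min}}^{f_{\rm max}} \dd f \left(\frac{\Omega(f)}{\On(f)}\right)^2 ,
\end{equation}
with $n_{\rm det}=1$ for an auto-correlation and $n_{\rm det}=2$ for a cross-correlation measurement.
For a fixed shape, the PISC is the peak amplitude at which $\rho$ equals a threshold $\rho_{\rm thr}$.
To go beyond Eq.~\eqref{eq:snr}, we return to the data themselves.
We will use the variables
\begin{equation}
x = \ln\left(f/\mathrm{Hz}\right) , \qquad u(x) = \ln \Omega(f) ,
\end{equation}
and take $u$ to be continuous on the frequency band, which is a compact interval $I$.


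The data form a Gaussian vector $z\in\mathbb{R}^d$ with zero mean and positive-definite covariance $C$.
We denote the corresponding probabilities and expectation values by $P_C$ and $E_C$.
Different frequencies of the background are independent, so its contribution to $C$ is
\begin{equation}
\Sigma[u] = \int_I \dd x\; e^{u(x)}\, B(x) , \qquad B(x)\succeq 0 .
\end{equation}
Here, $A\succeq A'$ means that $A-A'$ is positive semidefinite.
The response matrix $B(x)$ is integrable, with nonzero integral, and otherwise arbitrary.
It may describe several detectors, data gaps, windows, or the removal of a pulsar timing model.
The covariance $N$ of the noise, including Gaussian foregrounds, is only known to satisfy $N_-\preceq N\preceq N_+$ with positive-definite $N_-$.
We choose coordinates in which $N_+=\id$ and consider the hypotheses
\begin{equation}
\label{eq:hyp}
\text{no signal:}\quad C\preceq \id , \qquad\qquad
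\text{signal $u$:}\quad C\succeq C[u]\equiv N_-+\Sigma[u] .
\end{equation}
Known noise is the special case $N_-=\id$.


A test is a function $\varphi(z)\in[0,1]$, the probability of claiming a detection.
We call it \textit{valid} if $E_C\,\varphi\le\pfa$ for all $C\preceq\id$, where $\pfa\in(0,1)$ is the false-alarm probability.
Its miss probability, and the optimal miss probability for an observer who knows $u$, are
\begin{equation}
M(\varphi,u)=\sup_{C\succeq C[u]} E_C\,(1-\varphi) , \qquad
\M[u]=\min_{\varphi\ \rm valid} M(\varphi,u) .
\end{equation}
Neither quantity can grow when $u$ is raised.
Given a threshold $0<\pthr<1-\pfa$, we say that $\varphi$ \textit{detects} $u$ if $M(\varphi,u)\le\pthr$, and that $u$ is \textit{detectable} if $\M[u]\le\pthr$.


Let $K=-K$ be a closed convex set with nonempty interior.
By ``the test $K$'' we mean the test that claims a detection when $z\notin K$.
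Anderson's inequality~\cite{Anderson:1955} states that $P_{C'}(K)\le P_C(K)$ for such a set whenever $C'\succeq C$.
The test $K$ is therefore valid if $P_{\id}(K)=1-\pfa$, and
\begin{equation}
\label{eq:MK}
M(K,u)=P_{C[u]}(K) .
\end{equation}
The optimal test is of this form.
To see this, let $\widetilde C[u]$ be the matrix obtained from $C[u]$ by raising all eigenvalues below one to one, and define
\begin{equation}
\label{eq:test}
Q[u]=\id-\widetilde C[u]^{-1}\succeq0 , \qquad K[u]=\left\{z:\ z^T Q[u]\,z\le q\right\} ,
\end{equation}
where, for $Q[u]\ne0$, the constant $q$ is fixed by $P_{\id}(K[u])=1-\pfa$.
By the Neyman--Pearson lemma, $K[u]$ is the best test between the two covariances $\id$ and $\widetilde C[u]$.
Both are allowed by Eq.~\eqref{eq:hyp}, so every valid test has $M(\varphi,u)\ge P_{\widetilde C[u]}(K[u])$.
On the other hand, $K[u]$ only involves the eigendirections in which $\widetilde C[u]$ and $C[u]$ agree.
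The lower bound thus equals $P_{C[u]}(K[u])$, and
\begin{equation}
\label{eq:NP}
\M[u]=M(K[u],u) .
\end{equation}
If $Q[u]=0$, both hypotheses contain $C=\id$.
Then $\M[u]=1-\pfa$, which is attained by the constant test $\varphi=\pfa$.


Eq.~\eqref{eq:hyp} uses only one of the two noise bounds in each hypothesis.
All detection guarantees below hold all the more if both bounds are imposed.
The statements of optimality then remain true whenever $N_-$ commutes with $\Sigma[u]$, because the noise $\widetilde C[u]-\Sigma[u]$ in the argument above then lies between $N_-$ and $\id$.
This includes known noise, a relative uncertainty $N_-=(1-\varepsilon)\id$, and any uncertainty band for data with independent Fourier modes.


Finally, let us recover Eq.~\eqref{eq:snr}.
Suppose that the noise is known and that the eigenvalues $\sigma_i$ of $\Sigma[u]$ tend to zero uniformly, with $\frac12\sum_i\sigma_i^2\to\rho^2$.
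By the central limit theorem, $z^TQz$ becomes Gaussian with variance $4\rho^2$, and the signal shifts its mean by $2\rho^2$.
Hence
\begin{equation}
\label{eq:weak}
\M[u]\to\Phi(z_{\rm fa}-\rho) , \qquad \rho_{\rm thr}=z_{\rm fa}+z_{\rm thr} ,
\end{equation}
where $\Phi$ is the normal distribution function, $\Phi(-z_{\rm fa})=\pfa$, and $\Phi(-z_{\rm thr})=\pthr$.
In one stationary channel, each bin of width $1/\tobs$ contributes two eigenvalues $\Omega/\On$, which gives Eq.~\eqref{eq:snr} with $n_{\rm det}=1$.
This limit can be far from the truth if few modes contribute.
For a single bin, Eq.~\eqref{eq:NP} gives $\M=1-\pfa^{1/(1+\sigma)}$.
The choice $\pfa=10^{-3}$ and $\pthr=0.1$ then requires $\sigma\simeq65$, whereas Eq.~\eqref{eq:weak} would suggest $\sigma\simeq4.4$.


\section{Convexity in the log--log plane}
\label{sec:convex}


Given two spectra, we write $u_t=(1-t)\,u_0+t\,u_1$ for $0\le t\le1$, that is, $\Omega_t=\Omega_0^{1-t}\,\Omega_1^{t}$.
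A family of spectra will be called \textit{convex} if it is closed under this interpolation.
The following three results hold for every experiment of the type described in Sec.~\ref{sec:setup}.

\begin{enumerate}
\item\label{r:logconcave}\textit{Log-concavity}:
For every test $K$ and any two spectra,
\begin{equation}
\label{eq:logconcave}
M(K,u_t)\ge M(K,u_0)^{1-t}\,M(K,u_1)^t , \qquad
\M[u_t]\ge\M[u_0]^{1-t}\,\M[u_1]^t .
\end{equation}
In particular, the undetectable spectra form a convex family.

\item\label{r:minimax}\textit{One test for a whole family}:
For every nonempty convex family $\mathcal U$,
\begin{equation}
\label{eq:minimax}
\min_{\varphi\ \rm valid}\ \sup_{u\in\mathcal U} M(\varphi,u)=\sup_{u\in\mathcal U}\M[u] .
\end{equation}
If the right-hand side is below $1-\pfa$ and attained at $u_*$, the minimum is attained by the test $K[u_*]$.

\item\label{r:mean}\textit{Mean vertical distance}:
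For every spectrum $u_*$ with $\M[u_*]=\pthr$, there are a probability density $\mu$ on $I$ and a number $\eta>0$ such that, for all spectra $u$,
\begin{equation}
\label{eq:mean}
M(K[u_*],u)\le\pthr\, e^{-\eta\,\langle u-u_*\rangle_\mu} , \qquad
\langle F\rangle_\mu\equiv\int_I\dd x\,\mu(x)\,F(x) .
\end{equation}
The test for $u_*$ thus detects every spectrum that lies above $u_*$ on average.
\end{enumerate}


To derive result~\ref{r:logconcave}, we use the B-theorem of Cordero-Erausquelin, Fradelizi, and Maurey~\cite{CFM:2004}.
It states that, if $\gamma$ is the standard Gaussian measure on $\mathbb R^D$ and $A=-A$ is convex, then
\begin{equation}
\label{eq:B}
(t_1,\dots,t_D)\ \longmapsto\ \gamma\left(\mathrm{diag}(e^{t_1},\dots,e^{t_D})\,A\right)
\end{equation}
is log-concave on $\mathbb R^D$.
Suppose first that $u$ takes constant values $u^{(j)}$ on the cells $I_1,\dots,I_J$ of a fixed partition of $I$.
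Write $N_-=L_0L_0^T$ and $\int_{I_j}\dd x\,B=L_jL_j^T$, and set $u^{(0)}=0$.
For independent standard Gaussian vectors $\xi_0,\dots,\xi_J$, the vector $z=\sum_j e^{u^{(j)}/2}L_j\,\xi_j$ has covariance $C[u]$.
Eq.~\eqref{eq:MK} therefore becomes
\begin{equation}
M(K,u)=\gamma\left(\mathrm{diag}\big(e^{-u^{(j)}/2}\,\id\big)\,A\right) , \qquad
A=\Big\{(\xi_0,\dots,\xi_J):\ \sum_jL_j\,\xi_j\in K\Big\} .
\end{equation}
The set $A$ is convex, symmetric, and independent of $u$.
By Eq.~\eqref{eq:B}, $M(K,u)$ is log-concave in the $u^{(j)}$, whether or not the matrices commute.
Continuous $u_0$ and $u_1$ are uniform limits of step functions on common partitions, and $P_C(K)$ is continuous in $C$.
This proves the first inequality in Eq.~\eqref{eq:logconcave}.
According to Sec.~\ref{sec:setup}, $\ln\M[u]$ is the infimum of the constant $\ln(1-\pfa)$ and of the functions $\ln M(K,u)$ for valid $K$.
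An infimum of concave functions is concave, which proves the second inequality.


For result~\ref{r:minimax}, note that the left-hand side of Eq.~\eqref{eq:minimax} can never be smaller than the right-hand side.
For the converse, we perturb the maximizer, as is customary in proofs of minimax theorems.
Let $u_*$ maximize $\M$ on $\mathcal U$, with $\M_*\equiv\M[u_*]<1-\pfa$.
Take any $u\in\mathcal U$, and set $u_t=(1-t)\,u_*+t\,u$ with $0<t\le1$.
Since $u_t\in\mathcal U$, we have $\M[u_t]\le\M_*$, so that $Q[u_t]\ne0$ and $K_t=K[u_t]$ is defined.
Then
\begin{equation}
\label{eq:chain}
\M_*\ \ge\ M(K_t,u_t)\ \ge\ M(K_t,u_*)^{1-t}\,M(K_t,u)^t\ \ge\ \M_*^{1-t}\,M(K_t,u)^t .
\end{equation}
The three steps use Eq.~\eqref{eq:NP}, Eq.~\eqref{eq:logconcave}, and the validity of $K_t$, respectively.
As $\M_*>0$, it follows that $M(K_t,u)\le\M_*$.
Now let $t\to0$.
We have $Q[u_t]\to Q[u_*]\ne0$.
The constants $q$ converge as well, because the distribution function of $z^TQ[u_*]z$ is continuous and strictly increasing on $(0,\infty)$.
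The indicator function of $K_t$ hence converges almost everywhere to that of $K[u_*]$.
We obtain $M(K[u_*],u)\le\M_*$ for all $u\in\mathcal U$, as claimed.
The remaining cases of Eq.~\eqref{eq:minimax} are treated in Appendix~\ref{app:minimax}, where we also show that ordinary convexity in $\Omega$ would not suffice.


For result~\ref{r:mean}, we differentiate the Gaussian density in Eq.~\eqref{eq:MK}.
The first variation of $-\ln M(K[u_*],u)$ at $u_*$ is $\int_I\dd x\,m\,\delta u$, with
\begin{equation}
\label{eq:m}
m(x)=\tfrac12\,e^{u_*(x)}\,\mathrm{tr}\left\{B(x)\left(C^{-1}-C^{-1}\,E_C\big[zz^T\,\big|\,z\in K[u_*]\big]\,C^{-1}\right)\right\} , \qquad C=C[u_*] .
\end{equation}
Monotonicity in $u$ implies $m\ge0$.
A convex function lies above its tangent plane, so that
\begin{equation}
M(K[u_*],u)\le\pthr\,\exp\left[-\int_I\dd x\;m\,(u-u_*)\right] .
\end{equation}
If $m$ vanished, this test would detect $u_*-a$ for every constant $a$.
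That is impossible, since its miss probability tends to $P_{N_-}(K[u_*])\ge1-\pfa$ as $a\to\infty$.
Eq.~\eqref{eq:mean} thus holds with $\eta=\int_I\dd x\,m>0$ and $\mu=m/\eta$.


We can now define an exact PISC for any shape $s(x)=\ln\mathcal S(f)$.
The function $a\mapsto\ln\M[a+s]$ is finite, concave, and nonincreasing.
It tends to $\ln(1-\pfa)$ for $a\to-\infty$, where $\widetilde C\to\id$.
It tends to $-\infty$ for $a\to\infty$, as one sees from a test on a single direction in which the signal variance diverges.
It therefore crosses $\ln\pthr$ exactly once, at a \textit{threshold amplitude} $a[s]$,
\begin{equation}
\label{eq:a}
a+s\ \text{ is detectable}\quad\Longleftrightarrow\quad a\ge a[s] .
\end{equation}
For a template normalized at its peak, $e^{a[s]}$ as a function of the peak frequency is the exact counterpart of the PISC in Ref.~\cite{Alanne:2019}.
By result~\ref{r:logconcave}, $a[s]$ is concave in $s$.
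It is also continuous, because monotonicity gives $|a[s]-a[s']|\le\max_I|s-s'|$.
Applying result~\ref{r:mean} to the threshold spectra of two shapes $s$ and $s'$, with densities $\mu$ and $\mu'$, we find moreover
\begin{equation}
\label{eq:update}
\langle s-s'\rangle_{\mu'}\ \le\ a[s']-a[s]\ \le\ \langle s-s'\rangle_{\mu} .
\end{equation}
This controls the shift of a PISC under an arbitrarily large revision of the template.
The upper bound is achieved even by a search that continues to use the old template $s$.


\section{A convex family of phase-transition spectra}
\label{sec:class}


The templates in Refs.~\cite{Alanne:2019,Caprini:2024} are all of the form
\begin{equation}
\mathcal S\propto f^{\,n_0}\prod_j\left[1+\left(f/f_j\right)^{a_j}\right]^{-\Delta_j/a_j} , \qquad
\frac{\dd^2\ln\mathcal S}{\dd x^2}=-\sum_j\frac{a_j\,\Delta_j}{4\cosh^2\left[a_j\,(x-x_j)/2\right]} ,
\end{equation}
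where the slope drops by $\Delta_j>0$ at the break frequency $f_j$, and $a_j>0$ measures the sharpness of the break.
They are concave in the log--log plot, and their curvature is at least $-\sum_ja_j\Delta_j/4$, irrespective of the break frequencies; see Tab.~\ref{tab:templates}.


\begin{table}[t]
\centering
\begin{tabular}{llccc}
\hline
Source & Ref. & $(a_j,\Delta_j)$ & Range of slopes & $\sum_ja_j\Delta_j/4$\\
\hline
Bubble collisions & \cite{Alanne:2019} & $(3.8,3.8)$ & $[-1,2.8]$ & $3.61$\\
Sound waves & \cite{Alanne:2019} & $(2,7)$ & $[-4,3]$ & $3.50$\\
Turbulence & \cite{Alanne:2019} & $(1,1),\ (1,11/3)$ & $[-5/3,3]$ & $1.17$\\
Bubble collisions & \cite{Caprini:2024} & $(1.2,4.8)$ & $[-2.4,2.4]$ & $1.44$\\
Sound waves & \cite{Caprini:2024} & $(2,2),\ (4,4)$ & $[-3,3]$ & $5$\\
Turbulence & \cite{Caprini:2024} & $(4,2),\ (2.15,11/3)$ & $[-8/3,3]$ & $3.97$\\
\hline
\end{tabular}
\caption{\label{tab:templates}Slopes and curvature bounds of the standard SFOPT templates.
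The first three go back to Ref.~\cite{Caprini:2015zlo}.}
\end{table}


This suggests the following definition.
For $\kappa\ge0$ and finite $n_-<0<n_+$, let $\mathcal F$ be the family of all functions $u$ on the real line such that
\begin{equation}
\label{eq:family}
u(x)+\tfrac12\,\kappa\,x^2\ \text{ is convex} , \qquad n_-\le u'(x)\le n_+ ,
\end{equation}
where $u'$ stands for either one-sided derivative.
This family is convex.
It is also closed under the addition of spectra.
Indeed, the first condition says that $\Omega\,e^{\kappa x^2/2}$ is log-convex, a property that sums inherit by H\"older's inequality, and the slope of a sum is a weighted mean of the individual slopes.
The choice
\begin{equation}
\label{eq:standard}
\kappa=5 , \qquad n_-=-4 , \qquad n_+=3
\end{equation}
therefore covers all templates in Tab.~\ref{tab:templates}, all values of their break frequencies, and all sums over any number of sources and phase transitions.
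Steeper or sharper spectra only require larger constants.


The value and slope of a spectrum at one frequency bound it from below at all others.
For $n\in[n_-,n_+]$, define
\begin{equation}
\label{eq:g}
g_n(y)=\int_0^y\dd t\;\max\big\{n_-,\,\min\{n_+,\,n-\kappa t\}\big\} , \qquad
n\,y-\tfrac12\,\kappa\,y^2\le g_n(y)\le n\,y .
\end{equation}
This function describes a log-normal peak continued by power laws with slopes $n_\pm$, and it belongs to $\mathcal F$.
If $u\in\mathcal F$ has slope $n$ at $x_0$, Eq.~\eqref{eq:family} implies that $u'(x_0+t)$ is at least the integrand in Eq.~\eqref{eq:g} for $t>0$, and at most that integrand for $t<0$.
Integration gives
\begin{equation}
\label{eq:minorant}
u(x_0+y)\ge u(x_0)+g_n(y) .
\end{equation}
At a local maximum, Eq.~\eqref{eq:minorant} holds with $n=0$, because the left derivative of $u$ cannot exceed its right derivative.


\section{Discovery curves, exclusion curves, bounds for LISA}
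\label{sec:results}


With $y=x-x_0$ and the threshold amplitude in Eq.~\eqref{eq:a}, we define three curves as functions of the frequency $f_0=e^{x_0}\,\mathrm{Hz}$,
\begin{equation}
\label{eq:curves}
\ln\Omega^{\mathcal F}_{\rm PIS}=a[g_0(y)] , \qquad
\ln\Od=\max_{n}\,a[g_n(y)] , \qquad
\ln\Oe=\max_{n}\,a[n\,y] ,
\end{equation}
where $n$ runs over $[n_-,n_+]$.
They depend only on the experiment, the two error probabilities, and the constants $\kappa$ and $n_\pm$.
The third one is the exact counterpart of the power-law-integrated curve.
These curves have the following properties.

\begin{enumerate}[resume]
\item\label{r:pisc}\textit{Shape-independent PISC}:
One valid test detects all spectra in $\mathcal F$ that have a peak at $f_0$ of height at least $\Omega^{\mathcal F}_{\rm PIS}(f_0)$.
For any smaller height, some spectrum in $\mathcal F$ with this peak is undetectable.

\item\label{r:disc}\textit{Discovery curve}:
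One valid test detects all spectra in $\mathcal F$ with $\Omega(f_0)\ge\Od(f_0)$, wherever their peaks are located.
Through every point below this curve passes an undetectable spectrum in $\mathcal F$.

\item\label{r:excl}\textit{Exclusion curve}:
A spectrum that is concave in the log--log plot and satisfies $\Omega<\Oe$ on the whole band is undetectable.
Among convex curves with slopes in $[n_-,n_+]$, $\Oe$ is the highest one with this property.

\item\label{r:gap}\textit{Separation of the curves}:
Let $\mu$ be the density in Eq.~\eqref{eq:mean} for a threshold power law that touches $\Oe$ at $f_0$.
Then
\begin{equation}
\label{eq:gap}
1\le\frac{\Od(f_0)}{\Oe(f_0)}\le\exp\left[\tfrac12\,\kappa\,\langle y^2\rangle_\mu\right] .
\end{equation}
\end{enumerate}


Result~\ref{r:pisc} only requires monotonicity.
By Eq.~\eqref{eq:minorant}, all spectra in question lie above $u_*=a[g_0]+g_0$ and are hence detected by $K[u_*]$.
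Lowering $u_*$ by any amount makes it undetectable.


For result~\ref{r:disc}, there is no such lowest spectrum, because the functions $g_n$ cross each other at $y=0$.
This is where Eq.~\eqref{eq:minimax} is needed.
The family $\mathcal U=\{u\in\mathcal F:\ u(x_0)\ge\ln\Od(f_0)\}$ is convex.
By Eqs.~\eqref{eq:minorant} and \eqref{eq:curves}, each of its members lies above $a[g_n]+g_n$ for some $n$ and thus has $\M\le\pthr$.
Equality holds for $u_*=a[g_{n_*}]+g_{n_*}\in\mathcal U$, where $n_*$ maximizes $a[g_n]$.
By result~\ref{r:minimax}, the test $K[u_*]$ detects all of $\mathcal U$.
Lowering $u_*$ proves the second claim.


For result~\ref{r:excl}, consider $F(x,n)=a_n+n\,x-u(x)$, where $a_n$ is the threshold amplitude of the shape $n\,x$.
The assumption on $u$ means $\min_{x\in I}\max_nF>0$.
The function $F$ is continuous, convex in $x$, and concave in $n$, the last property being a consequence of result~\ref{r:logconcave}.
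For such a function on a product of compact intervals, the minimum and maximum can be interchanged~\cite{Sion:1958}.
There is hence one slope $n$ for which $u$ lies strictly below the threshold power law $a_n+n\,x$ on all of $I$, and $u$ is undetectable.
Conversely, suppose that a convex curve with slopes in $[n_-,n_+]$ exceeds $\ln\Oe$ somewhere on the band.
Its tangent at that point, lowered slightly, is a detectable power law strictly below the curve.
For a spectrum with several peaks, result~\ref{r:excl} can be applied to any concave upper bound.


The first inequality in Eq.~\eqref{eq:gap} follows from $g_n\le n\,y$.
For the second one, consider the convex family of lines $\ell_n=\ln\Oe(f_0)+n\,y$.
All of them are detectable, and the touching line $\ell_{n_*}$ is at threshold.
By result~\ref{r:minimax}, $M(K[\ell_{n_*}],\ell_n)$ is largest at $n=n_*$.
Differentiating with the help of Eq.~\eqref{eq:m} gives $(n-n_*)\langle y\rangle_\mu\ge0$ for all allowed $n$.
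Eqs.~\eqref{eq:update} and \eqref{eq:g} then yield
\begin{equation}
a[g_n]-a[n_*y]\ \le\ \langle n_*y-g_n\rangle_\mu\ \le\ \tfrac12\,\kappa\,\langle y^2\rangle_\mu ,
\end{equation}
and maximizing over $n$ completes the proof.


The test in result~\ref{r:disc} still depends on $f_0$, but this dependence is easily removed.
Choose $J$ frequencies with logarithmic spacing $\Delta x$, construct $\Od$ and the associated test at each of them with false-alarm probability $\pfa/J$, and claim a detection if any of the tests does.
The combined test is valid by the union bound.
According to Eq.~\eqref{eq:family}, a spectrum in $\mathcal F$ exceeds its chord between two neighboring nodes by at most $\kappa\,\Delta x^2/8$.
Let us therefore raise the polygon through the $J$ values of $\ln\Od$ by this amount.
A spectrum that reaches the raised polygon anywhere must reach $\Od$ at a node.
It is thus detected by a test that knows neither its shape nor its position.
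For $\kappa=5$ and $J=13$ nodes across two decades, the polygon is raised by a factor $1.10$.
The reduction of $\pfa$ turns $z_{\rm fa}=5$ into $z_{\rm fa}<5.5$, which increases $\rho_{\rm thr}=10$ by less than $5\,\%$.


We now turn to LISA, where $\tobs f$ is large and the weak-signal limit is adequate near threshold~\cite{Schmitz:2026}.
The rest of this section is to be understood in this limit.
We allow for a small relative noise uncertainty, $N_-=(1-\varepsilon)\id$, and write $R=\Omega/\On$ and $(\,\cdot\,)_+=\max\{\,\cdot\,,0\}$.
As in Eq.~\eqref{eq:weak}, the test matched to $u_*$ has the miss probability $\Phi(z_{\rm fa}-\rho[u|u_*])$, with
\begin{equation}
\label{eq:filter}
\rho[u|u_*]=\frac{\tobs}{\rho[u_*]}\int\dd f\,(R_*-\varepsilon)_+\,(R-\varepsilon) , \qquad
\rho[u]^2=\tobs\int\dd f\,(R-\varepsilon)_+^2 .
\end{equation}
This miss probability is again monotonic and log-concave in $u$, because $\rho[u|u_*]$ is increasing and convex in $u$ and $\Phi$ is log-concave.
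The Cauchy--Schwarz inequality replaces the Neyman--Pearson lemma, and the derivations above carry over.
They also apply to a pure cross-correlation search, for which one sets $\varepsilon=0$ and doubles $\tobs$.


Suppose that the noise satisfies $0\le\dd^2\ln\On/\dd x^2\le\kappa_{\rm n}$ on the band.
Let $b$ be the distance in $x$ from $x_0\in I$ to the nearest band edge, and define
\begin{equation}
k=\kappa+\kappa_{\rm n} , \qquad \Oref(f)=\frac{\rho_{\rm thr}\,\On(f)}{\sqrt{\tobs\,f}} .
\end{equation}
Every spectrum in $\mathcal F$ then obeys $R(x_0+y)\ge R_0\,e^{\,c\,y-k\,y^2/2}$ for some constant $c$, where $R_0=R(x_0)$.
For $\varepsilon=0$, we restrict the integral to $|y|\le b$ and average over $y\to-y$, which turns $e^{(2c+1)y}$ into a hyperbolic cosine.
This gives $\rho^2\ge\tobs f_0R_0^2\int_{-b}^{b}\dd y\,e^{-ky^2}$, or
\begin{equation}
\label{eq:upper}
\Od\le\left(\frac{k}{\pi}\right)^{1/4}\frac{\Oref}{\sqrt{\mathrm{erf}(b\sqrt k)}} .
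\end{equation}
For a bound in the opposite direction, take the log-normal spectrum of curvature $-\kappa$ that is parallel to $\Oref$ at $f_0$.
As $\ln\On$ is convex, it has $\rho^2\le\tobs f_0R_0^2\sqrt{\pi/\kappa}$.
If the range $[n_-,n_+]$ is wide enough to contain its slopes on the band, then
\begin{equation}
\label{eq:lower}
\Od\ge\left(\kappa/\pi\right)^{1/4}\,\Oref .
\end{equation}


In Appendix~\ref{app:lisa}, we show that $\kappa_{\rm n}=6$ is admissible for the LISA instrumental noise of Ref.~\cite{Robson:2018}, without galactic confusion noise.
For the family in Eq.~\eqref{eq:standard} and $b\ge1$, we thus arrive at
\begin{equation}
\label{eq:lisa}
\Od(f)\ \le\ 1.37\;\frac{\rho_{\rm thr}\,\On(f)}{\sqrt{\tobs\,f}} .
\end{equation}
This bound does not depend on $n_\pm$.
By Eq.~\eqref{eq:lower}, no bound of this generality can have a constant below $1.12$.
Near the best sensitivity, at $f\simeq3.28\,\mathrm{mHz}$, Appendix~\ref{app:lisa} also provides a lower bound on the exclusion curve, so that
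\begin{equation}
\label{eq:window}
0.99\;\Oref\ \le\ \Oe\ \le\ \Od\ \le\ 1.37\;\Oref .
\end{equation}
For $\tobs=4\,\mathrm{yr}$ and $\rho_{\rm thr}=10$, both curves lie between $h^2\Omega=8.5\cdot10^{-14}$ and $1.2\cdot10^{-13}$ at this frequency, where $h$ is the Hubble constant in units of $100\,\mathrm{km/s/Mpc}$.


Finally, consider $\varepsilon>0$ and any $0<\delta\le b$.
On $|y|\le\delta$, the even part of $e^{y/2}(R-\varepsilon)$ is at least $R_0\,e^{-k\delta^2/2}-\varepsilon\cosh(\delta/2)$.
Jensen's inequality for the convex function $(\,\cdot\,)_+^2$ then gives
\begin{equation}
\label{eq:wall}
\Od\le e^{k\delta^2/2}\left[\varepsilon\,\cosh(\delta/2)\;\On+\frac{\Oref}{\sqrt{2\delta}}\right] .
\end{equation}
On the other hand, a power law tangent to $\varepsilon\,\On$ has $\rho=0$.
Hence $\Oe\ge\varepsilon\,\On$ wherever the slope of the noise lies in $[n_-,n_+]$.
Choosing $\delta\propto\tobs^{-1/5}$, we see that both curves approach $\varepsilon\,\On$ at these frequencies, up to corrections of order $\tobs^{-2/5}$ at most.
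Such a floor is known in signal processing as an SNR wall~\cite{Tandra:2008}.


\section{Comparison with existing approaches}
\label{sec:comparison}


Several ingredients of our analysis have predecessors.
Representing a spectrum by a point and the experiment by a precomputed curve is the idea of Refs.~\cite{Alanne:2019,Schmitz:2020syl}.
Geometrically, $\Od$ is an envelope of threshold spectra, like the curves in Refs.~\cite{Thrane:2013oya,Chowdhury:2022,Marriott:2024}.
For power laws in the weak-signal limit, the density $\mu$ appears in Ref.~\cite{Belgacem:2025}, where its variance is related to the curvature of the power-law-integrated curve.
Neyman--Pearson statistics for a given spectrum have been studied for pulsar timing arrays~\cite{vanHaasteren:2025}.
Let us now summarize what our results add.

\begin{enumerate}
\item The curves in Refs.~\cite{Alanne:2019,Schmitz:2020syl,Chowdhury:2022,Marriott:2024} refer to given templates and assume a filter matched to the true signal.
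Results~\ref{r:pisc} and \ref{r:disc} apply to an infinite-dimensional family and supply a test that reaches the stated sensitivity without knowing the shape.
Because the family is closed under addition, one curve suffices for any number of sources, and neither mixed channels nor sensitivity bands arise.
The price is that a shape-independent curve provides a guarantee, while a PISC provides the value of the SNR.
For a spectrum that is decided by none of results~\ref{r:pisc} to \ref{r:excl}, one has to use Eq.~\eqref{eq:mean} or \eqref{eq:a}.

\item Ref.~\cite{Alanne:2019} attributes a statistical meaning to power-law-integrated curves only for pure power laws.
Results~\ref{r:excl} and \ref{r:gap} show that they also have one for peaked signals.
Reaching the curve is necessary for detecting any single template in Tab.~\ref{tab:templates}, and exceeding it by the factor in Eq.~\eqref{eq:gap} is sufficient for detecting any sum of them.

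\item Ref.~\cite{Schmitz:2026} includes the signal variance in the SNR, for known stationary noise.
Our curves are defined by exact error probabilities and also cover nonstationary data and spectral leakage.
The noise uncertainty in Eq.~\eqref{eq:hyp} requires no prior, in contrast to Refs.~\cite{Pozzoli:2024,Karnesis:2026}.
It is a worst-case description, and an analysis with a trustworthy parametric noise model can do better.

\item The reduction of a composite test to one least favorable pair of distributions is a classical theme of robust statistics~\cite{Huber:1973}.
For an unknown deterministic signal in Gaussian noise, it is possible for every convex set of signals~\cite{Burnashev:1979}, which is the setting of the weak-signal limit.
For stochastic Gaussian signals, Zhang and Poor obtained it for the error exponent at infinite observing time, under a dominance condition on the set of spectra~\cite{Zhang:2010}; see also Ref.~\cite{Burnashev:2021}.
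Burnashev asked when it is exact for a finite sample and gave sufficient conditions for diagonal covariances~\cite{Burnashev:2018}.
Eq.~\eqref{eq:minimax} shows that convexity in $\ln\Omega$ is enough, for every sample size and for noncommuting covariances.
\end{enumerate}


\section{Conclusions and outlook}
\label{sec:conclusions}


We have shown that the probability of missing a Gaussian GW background is log-concave in the logarithm of its spectrum.
As a consequence, searching for a convex family of spectra is exactly as hard as searching for its hardest member.
This allowed us to extend the PISC method to signals of unknown shape and arbitrary strength, in noise that is only known within bounds.
The resulting curves are defined in Eq.~\eqref{eq:curves} and involve at most a maximization over one slope.
For LISA in the weak-signal limit, they obey the closed-form bounds in Eqs.~\eqref{eq:lisa}, \eqref{eq:window}, and \eqref{eq:wall}.


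A natural next step is to tabulate these curves numerically, for LISA including the galactic foreground and for pulsar timing arrays, where few modes contribute.
Existing model scans, such as that of the real-scalar-singlet model in Ref.~\cite{Alanne:2019}, could then be compared with curves that survive any revision of the templates within the bounds of Eq.~\eqref{eq:family}.
Two extensions remain open.
Our proof relies on Gaussian data, and it relies on optimal tests with a convex set $K$.
The latter property is lost in general if noise parameters are fitted to the data, or if auto-correlations are discarded outside the weak-signal limit.
It would be interesting to know whether an approximate version of Eq.~\eqref{eq:minimax} holds in these cases.


\appendix


\section{General families of spectra}
\label{app:minimax}


We first complete the proof of Eq.~\eqref{eq:minimax}.
Let $\M_*$ denote its right-hand side.
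If $\M_*=1-\pfa$, the constant test attains it.
Otherwise, we use that $\M$ is continuous in the supremum norm.
This follows from $\M[u+a]\le\M[u+\delta u]\le\M[u-a]$ for $a=\max_I|\delta u|$ and from the continuity of the finite concave function $a\mapsto\ln\M[u+a]$.
Hence $\M$ attains its maximum on the convex hull of any finite subset of $\mathcal U$.
The argument in Eq.~\eqref{eq:chain} then provides a valid test with $M\le\M_*$ on that subset.
The set of all tests is compact in the weak-$*$ topology of $L^\infty(\mathbb R^d)$, and each map $\varphi\mapsto E_C\,\varphi$ is continuous in this topology.
The sets $\{\varphi\ \text{valid}:\ M(\varphi,u)\le\M_*\}$ with $u\in\mathcal U$ are therefore closed, and any finite number of them intersect.
By compactness, they have a common element, which proves Eq.~\eqref{eq:minimax}.


Next, we show that Eq.~\eqref{eq:minimax} can fail for families that are convex in $\Omega$ itself.
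Take two real modes with known noise and $\Sigma=\mathrm{diag}(\sigma_1,\sigma_2)$, where $\sigma_1+\sigma_2=2\sigma$ and $\sigma_{1,2}\ge1$.
If Eq.~\eqref{eq:minimax} held, one test would be optimal both for a maximizer of $\M$ and for its mirror image under $\sigma_1\leftrightarrow\sigma_2$.
The Neyman--Pearson test is unique up to null sets, so the two ellipses in Eq.~\eqref{eq:test} would coincide, which forces $\sigma_1=\sigma_2$.
At this point, $\M=1-\pfa^{1/(1+\sigma)}=\mathcal O(1/\sigma)$.
At the endpoint $(2\sigma-1,1)$, however, we have $\frac12\id\preceq Q\preceq\id$.
The ellipse then contains a disk whose radius does not depend on $\sigma$, and $\M$ is at least a positive constant times $\sigma^{-1/2}$.
For large $\sigma$, the midpoint is thus not a maximizer, which is a contradiction.


\section{Bounds on the LISA noise spectrum}
\label{app:lisa}


We use $\On=2\pi^2f^3S_n/(3H_0^2)$ and the instrumental part of Eq.~(1) in Ref.~\cite{Robson:2018},
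\begin{equation}
S_n=\frac{10}{3L^2}\left[P_{\rm OMS}+\frac{4\,P_{\rm acc}}{(2\pi f)^4}\right]T(f) , \qquad
T(f)=1+0.6\left(f/f_*\right)^2 ,
\end{equation}
with $L=2.5\cdot10^9\,\mathrm m$, $f_*=19.09\,\mathrm{mHz}$, and, in terms of $\nu=f/\mathrm{mHz}$,
\begin{align}
P_{\rm OMS}&=\left(1.5\cdot10^{-11}\,\mathrm m\right)^2\left[1+(2/\nu)^4\right]\mathrm{Hz}^{-1} ,\\
P_{\rm acc}&=\left(3\cdot10^{-15}\,\mathrm{m\,s^{-2}}\right)^2\left[1+(0.4/\nu)^2\right]\left[1+(\nu/8)^4\right]\mathrm{Hz}^{-1} .
\end{align}
Multiplying out, one finds $\On\propto\nu^3\,W\,T$, where
\begin{equation}
W=c_0+c_2\,\nu^{-2}+c_4\,\nu^{-4}+c_6\,\nu^{-6} , \qquad
(c_0,c_2,c_4,c_6)\simeq(1.025,\ 0.0040,\ 118.7,\ 16.4) .
\end{equation}


For a positive sum of power laws, the curvature in the log--log plot equals the variance of the exponents, weighted by the fractional contributions of the terms.
The curvature of $\ln T$ therefore lies between $0$ and $1$.
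For $W$, let $p_j=c_j\nu^{-j}/W$.
A variance is at most the mean square deviation from any fixed number.
Choosing the exponents $-2$ and $-5$ as this number, we obtain
\begin{equation}
0\le\frac{\dd^2\ln W}{\dd x^2}\le\min\big\{4+12\,p_6,\ 1+24\,(p_0+p_2)\big\} .
\end{equation}
For $\nu\ge3/2$, we have $p_6\le c_6/(c_4\nu^2)<0.07$.
For $\nu\le3/2$, we have $p_0+p_2\le(c_0\nu^4+c_2\nu^2)/c_4<0.05$.
The curvature of $\ln W$ is thus below $5$ everywhere, and $\kappa_{\rm n}=6$ is admissible.
The constants in Sec.~\ref{sec:results} follow from $(11/\pi)^{1/4}\simeq1.368$, $\mathrm{erf}(\sqrt{11})>0.9999$, and $(5/\pi)^{1/4}\simeq1.123$.


For the lower bound in Eq.~\eqref{eq:window}, we choose $x_0$ at $\nu_0=(c_4/c_0)^{1/4}\simeq3.28$.
Dropping $c_2$ and $c_6$ gives $W\ge2c_0\,e^{-2y}\cosh(2y)$, while $W(\nu_0)=2c_0\,r$ with $r\simeq1.007$.
Convexity of $\ln T$ gives $T\ge T(f_0)\,e^{\tau y}$, where $\tau\simeq0.035$ is its slope at $x_0$.
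Consequently,
\begin{equation}
\Oref(f)\ \ge\ \frac{\Oref(f_0)}{r}\;e^{(1/2+\tau)\,y}\,\cosh(2y) .
\end{equation}
For $\varepsilon=0$, a power law with the allowed slope $n=1/2+\tau$ then satisfies
\begin{equation}
\frac{\rho^2}{\rho_{\rm thr}^2}=\int_I\dd x\left(\frac{\Omega}{\Oref}\right)^2
\le\left(\frac{r\,\Omega(f_0)}{\Oref(f_0)}\right)^2\int_{-\infty}^{\infty}\frac{\dd y}{\cosh^2(2y)}
=\left(\frac{r\,\Omega(f_0)}{\Oref(f_0)}\right)^2 ,
\end{equation}
which implies $\Oe(f_0)\ge\Oref(f_0)/r>0.99\,\Oref(f_0)$.


\end{document}
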